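\documentclass{nature}

\usepackage{amsmath}
\usepackage{amssymb}

\title{Heisenberg-limited time-frequency process tomography of parametric down-conversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The light emitted by parametric down-conversion (PDC) is specified by a complex joint spectral amplitude (JSA)\cite{Grice}. Seeding the process with laser light reveals the modulus and the phase of this function\cite{Liscidini,Avenhaus,Jizan,Keller}, and even the full transfer matrix of the source\cite{Gwak,Fanizza}. Such measurements are subject to shot noise, however, and the least amount of light that a reconstruction requires has not been known.
Here we determine it up to constant factors. For $M$ signal and $M$ idler modes, an adaptive sequence of squeezed seeds and homodyne measurements recovers the complex JSA, at any gain, to a small operator-norm error $\varepsilon$ with of order $M^2/\varepsilon$ photons. We prove that no quantum strategy has a better scaling, and that every scheme with coherent seeds needs of order $M^2/\varepsilon^2$ photons. We also show how much of this advantage survives coupling loss.
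The results are theoretical, and fix the trade-off between spectral resolution, accuracy and seed energy in the characterisation of parametric sources.
\end{abstract}

Process tomography identifies a device from its response to known inputs. For a PDC source the unknown is a complex matrix whose size grows with the spectral resolution, while the seed has to stay weak enough to leave the pump undepleted. It therefore matters how much each seed photon reveals.

Following the proposal of stimulated emission tomography\cite{Liscidini}, Avenhaus \textit{et al.}\cite{Avenhaus} seeded signal and idler together. From the phase-sensitive amplification they obtained the modulus of a low-gain JSA pixel by pixel, and its sign changes along a line. Later work retrieved general phase profiles\cite{Jizan,Keller}, reached high gain\cite{Triginer}, and measured the complete amplification and noise matrices of a 16-mode process\cite{Gwak}. Fanizza \textit{et al.}\cite{Fanizza} proved error bounds for arbitrary Gaussian unitaries, and a recent report addresses non-unitary channels\cite{Senge}. These experiments, and the algorithm of Fanizza \textit{et al.}, find the transfer matrix with coherent probes. The optimal cost of learning a Gaussian process has been listed as an open problem\cite{Mele,Chen}. Heisenberg scaling is known for related tasks, including two-channel passive networks\cite{Rai}, finite-dimensional unitaries\cite{Haah}, fermionic and fixed-photon-number passive optics\cite{Christensen}, and bosonic Hamiltonians with controllable evolution time\cite{Li}.

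In this paper we replace the two coherent seeds by squeezed ones, and prove that the resulting tomography is optimal in both the number of modes and the accuracy.

We assume an undepleted pump and a process that acts within $M$ signal modes $\hat a_j$ and $M$ idler modes $\hat b_k$, such as frequency bins. At any gain, including time-ordering effects, its unitary has the form\cite{Christ}
\begin{equation}
\hat U=e^{-i\hat H(F)}\hat U_0,\qquad \hat H(F)=\sum_{j,k}F_{jk}\hat a_j^\dagger\hat b_k^\dagger+\mathrm{h.c.},
\end{equation}
where $\hat U_0$ is an unknown passive transformation. The matrix $F$ is the JSA of the emitted state, with the gain included. We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Hilbert--Schmidt and trace norms. The only prior information is a bound $\|F\|\le g$ on the largest squeezing parameter. The quadratures $\hat R=(\hat x,\hat p)$ of the $m=2M$ modes have vacuum variance $1/2$. They transform as $\hat R_{\rm out}=S\hat R$, with a real symplectic matrix $S$ of norm at most $e^g$.

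We define the cost of an experiment with $N$ passes through the crystal as
\begin{equation}
\mathcal E=\sum_{t=1}^{N}\langle\hat n+M\rangle_t ,
\end{equation}
maximised over the admissible processes. Here $\hat n$ counts the signal and idler photons that enter the crystal. The term $M$ is the zero-point energy of these modes; without it, spontaneous emission would count as free. We allow for a known coupling loss $\ell\in[0,1)$, equal for all modes, in front of the crystal.

Squeezed light lowers the noise of a measurement only if the right quadratures are detected\cite{Caves}. In tomography these depend on the unknown $S$. Suppose, however, that we hold a symplectic estimate $\tilde S$ whose residual $\Delta=\tilde S^{-1}S$ obeys $\|\Delta-1\|\le\delta$. We squeeze all $x$ quadratures of the seed to variance $\lambda/2$, displace the $j$th component of $\hat R$ by $A$, and measure the $x$ components of $\tilde S^{-1}\hat R_{\rm out}$. These commute, so passive optics and homodyne detectors suffice. Without loss, the outcomes $y_i$ satisfy
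\begin{equation}
\langle y_i\rangle=A\Delta_{ij},\qquad
\|\mathrm{Cov}(y)\|\le\frac12\left(\sqrt\lambda+\frac{\delta}{\sqrt\lambda}\right)^2 .
\label{eq:response}
\end{equation}
Exchanging the roles of $x$ and $p$ gives the remaining rows of $\Delta$. The second term in the bracket is anti-squeezed noise, which leaks in because $\tilde S$ is imperfect. For $\lambda=\delta$ the noise variance is at most $2\delta$, whatever the gain. Each improvement of the estimate thus permits stronger squeezing in the next round. Refinement of this kind is familiar from phase estimation\cite{Monras} and unitary tomography\cite{Haah}. To start it at high gain we adapt the iterative unsqueezing that Bittel \textit{et al.} developed for Gaussian states\cite{Bittel}. Below, $C$ and $c$ are positive universal constants, and the proofs are in the Methods.

\medskip\noindent\textbf{Theorem 1.} \textit{Let $0<\varepsilon<1/2$. There is a protocol with Gaussian seeds and Gaussian measurements that returns, with probability at least $0.9$, a symplectic $\tilde S$ and a matrix $\tilde F$ with $\|\tilde S^{-1}S-1\|\le\varepsilon/2$ and $\|\tilde F-F\|\le\varepsilon$. Each seed passes the crystal once, and}
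\begin{equation}
\mathcal E\le CM^2\left[\frac1\varepsilon+\frac{\ell}{\varepsilon^2}+\log^2(2+g)\right],\qquad
N\le CM\log\left(2+g+\log\frac1\varepsilon\right).
\label{eq:upper}
\end{equation}
\textit{The statement about $\tilde S$ holds for every symplectic $S$ with $\|S\|\le e^g$.}
\medskip

The bound on $\tilde F$ controls the complex amplitude for every pair of signal and idler pulse shapes at once. The gain enters the cost only through an additive term.

To show that this cannot be improved, we admit all protocols with a fixed but arbitrary number of passes. They may use non-Gaussian seeds, ancillas, quantum memories, feedback and joint measurements, and they may send light through the crystal repeatedly. We also ask less of them, namely $\|\tilde F-F\|_2\le\sqrt M\varepsilon$, which follows from $\|\tilde F-F\|\le\varepsilon$.

\medskip\noindent\textbf{Theorem 2.} \textit{Let $0<\varepsilon\le\min(g,1/2)/2000$ and $\hat U_0=1$. Suppose that, for every $F$ with $\|F\|\le g$, a protocol achieves $\|\tilde F-F\|_2\le\sqrt M\varepsilon$ with probability at least $2/3$. Then}
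\begin{equation}
\mathcal E\ge\frac{M^2}{300\,\varepsilon}.
\label{eq:HL}
\end{equation}
\textit{If every pass is preceded by a loss $\ell>0$, then also}
\begin{equation}
\mathcal E+\frac{NM}{\ell}\ge c\,\frac{\ell M^2}{\varepsilon^2}.
\label{eq:loss}
\end{equation}
\textit{If every seed is a coherent state, possibly random and dependent on earlier outcomes, then}
\begin{equation}
\mathcal E\ge c\,\frac{M^2}{\varepsilon^2}.
\label{eq:SQL}
\end{equation}

The proof places $F$ itself in superposition, as in the quantum adversary method\cite{Ambainis}, and studies its conjugate momentum $\hat P$, as in Fourier treatments of multiphase estimation\cite{Gorecki}. The step that gives the tight dependence on $M$ is to follow the \textit{trace norm} of the matrix $\hat P$. Locating $F$ to the required accuracy forces this norm up to order $M^2/\varepsilon$, but one pass raises it by at most a constant times $\langle\hat n+M\rangle$.

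Without loss, the optimal cost for small $\varepsilon$ is therefore $\Theta(M^2/\varepsilon)$. Inequality (\ref{eq:SQL}) applies to every coherently seeded or unseeded measurement, whatever its detectors, so all of these are more expensive by a factor of order $1/\varepsilon$. For the pixel scan of Avenhaus \textit{et al.}, a first-order estimate gives a larger gap. An idler seed of $n$ photons fixes one pixel to about $n^{-1/2}$, and a matrix of such independent errors has norm about $\sqrt{M/n}$. The $M^2$ pixels then cost about $M^3/\varepsilon^2$ photons.

With any fixed loss $\ell>0$ the optimal cost returns to $\Theta(M^2/\varepsilon^2)$, because $NM\le\mathcal E$. Squeezing then saves a factor of order $1/\ell$. By (\ref{eq:HL}) and (\ref{eq:loss}), the expression $M^2(1/\varepsilon+\ell/\varepsilon^2)$ is optimal in all three parameters among protocols that use on average at least $M/\ell$ photons per pass.

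The two theorems also give the optimal number of queries when each input may have mean photon number at most $n\ge M$. Without loss and for sufficiently small $\varepsilon$, it is
\begin{equation}
N=\Theta\!\left(\frac{M^2}{n\varepsilon}\right).
\label{eq:query}
\end{equation}
This answers the query-complexity question\cite{Mele,Chen} for Gaussian unitaries without displacement, when the error is measured on the transfer matrix. We make no optimality claim for the energy-constrained diamond norm.

In summary, adaptive squeezed seeding recovers the full complex JSA at any gain, with the best scaling that quantum mechanics allows. The protocol needs multimode squeezing, a stable source, and seeds and local oscillators locked to the pump. Our analysis does not cover technical noise or loss inside the crystal, and its constants are far from sharp. Limited squeezing and inefficient detectors enter as additional loss (see Methods), so part of the advantage remains with imperfect components.

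\begin{methods}

Symplectic matrices obey $S\Omega S^T=\Omega$ and $\|S^{-1}\|=\|S\|$, where $\Omega$ is the symplectic form. Their generators obey $X=\Omega X^T\Omega$. A real $k\times l$ matrix $G$ with independent standard normal entries satisfies\cite{Davidson}
\begin{equation}
\mathbb E\|G\|\le\sqrt k+\sqrt l,\qquad \Pr\big(\|G\|>\sqrt k+\sqrt l+t\big)\le e^{-t^2/2}.
\label{eq:gauss}
\end{equation}
With the list of annihilation operators $\hat c=(\hat a,\hat b)$, we have
\[
\hat H(F)=\tfrac12\,\hat c^\dagger\cdot Z(F)\hat c^\dagger+\mathrm{h.c.},\qquad
Z(F)=\begin{pmatrix}0&F\\F^T&0\end{pmatrix},\qquad \|Z(F)\|=\|F\|.
\]
This Hamiltonian generates the motion $d\hat c/dt=-iZ\hat c^\dagger$.

\medskip\noindent\textbf{Proof of Theorem 1.}
We start from $\tilde S=1$ and run a coarse and a fine stage. Each round produces an estimate $Y$ of $\Delta=\tilde S^{-1}S$, computes a symplectic $T$, and replaces $\tilde S$ by $\tilde ST$. The new residual is $T^{-1}\Delta$. If $T$ is undefined because an estimate has failed, we set $T=1$. Seed amplitudes are specified after the coupling loss.

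Each round has a weight $w$, and the weights within a stage are distinct positive integers. Given the earlier outcomes, the noise of a round is described by two standard normal matrices with at most $2m$ rows and columns. By (\ref{eq:gauss}) with $t=\sqrt{8w}$, both have norm at most $6\sqrt{mw}$, except with probability $2e^{-4w}$. Since $4\sum_{w\ge1}e^{-4w}<0.1$, we may assume these bounds in all rounds.

\textit{Coarse stage.} For each unit vector $e_j$, $j=1,\dots,2m$, we send a coherent seed of mean $Ae_j$, with $A=960\sqrt{mw}$. We heterodyne the modes with quadratures $\tilde S^{-1}\hat R_{\rm out}$, which can be done with squeezed ancillas, passive optics and homodyne detection\cite{Bittel}. The outcome has mean $A\Delta e_j$ and covariance $(\Gamma+1)/2$, where $\Gamma=\Delta\Delta^T$. Dividing the outcomes by $A$ and arranging them as columns gives
\[
Y=\Delta+\Delta N_1+N_2,\qquad \|N_1\|,\|N_2\|\le1/160 .
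\]
Put $Q=YY^T+1$. For any vector $v$, the vectors $(Y^Tv,v)$ and $(\Delta^Tv,v)$ differ by at most $\sqrt2/160$ times the length of the second. Hence
\[
(\Gamma+1)/2\le Q\le2(\Gamma+1).
\]
We take $T$ from the Williamson decomposition $Q=T\Lambda T^T$. The largest symplectic eigenvalue $\|\Lambda\|=\|Q^{1/2}\Omega Q^{1/2}\|$ is monotone in $Q$. An orthogonal symplectic matrix diagonalises $\Gamma$, with eigenvalue pairs $z_i^{\pm2}$, so the symplectic eigenvalues of $\Gamma+1$ are $z_i+z_i^{-1}\le2\|\Delta\|$. It follows that $\|\Lambda\|\le4\|\Delta\|$ and
\[
\|T^{-1}\Delta\|^2=\|T^{-1}\Gamma T^{-T}\|\le2\|\Lambda\|\le8\|\Delta\| .
\]
After $L=\lceil\log_2(2+2g)\rceil$ rounds we therefore have $\|\Delta\|\le8\exp(g/2^L)<16$.

One more round of the same measurement gives $\|\Delta^{-1}Y-1\|\le17/160<1/9$. This time we choose any symplectic $T$ with $\|T^{-1}Y-1\|\le1/9$; one exists because $\Delta$ qualifies. Then
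\[
\|T^{-1}\Delta-1\|=\big\|(T^{-1}Y-\Delta^{-1}Y)(\Delta^{-1}Y)^{-1}\big\|\le\tfrac29\cdot\tfrac98=\tfrac14 .
\]
With weights $1,\dots,L+1$, the stage uses $2m(L+1)$ pulses and costs $O(m^2L^2)$.

\textit{Fine stage.} Suppose that $\|\Delta-1\|\le\delta\le1/4$, and fix a target $\delta'\le\delta$. Let $\Pi$ project onto all $x$ or all $p$ coordinates, and put $V=\lambda\Pi+\lambda^{-1}(1-\Pi)$ with $\lambda=\delta$. For both choices of $\Pi$ and each $j$, we prepare a squeezed seed of covariance $V/2$. It reaches the crystal with mean $Ae_j$ and covariance $[(1-\ell)V+\ell]/2$.

We measure $\Pi\tilde S^{-1}\hat R_{\rm out}$. Its $m$ components commute because $\tilde S^{-1}$ is symplectic. An orthonormal basis of their span consists of one quadrature from each of $m$ orthogonal modes, so homodyne detection of these modes realises the measurement.

Writing $\Delta=1+(\Delta-1)$ gives $\|\Pi\Delta V^{1/2}\|\le\sqrt\lambda+\delta/\sqrt\lambda$, which proves (\ref{eq:response}). With loss, the outcome covariance obeys
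\[
\|\Sigma_\Pi\|\le2\delta+\ell\|\Delta\|^2/2\le2\delta+\ell .
\]
The outcomes divided by $A$ form a matrix $Y$. The error $Y-\Delta$ consists of two row blocks $\Sigma_\Pi^{1/2}G_\Pi/A$, with standard normal $m\times2m$ matrices $G_\Pi$. Thus
\begin{equation}
\|Y-\Delta\|\le\frac{12\sqrt{mw(\delta+\ell)}}{A}=\frac{\delta'}8
\qquad\text{for}\qquad A=\frac{96\sqrt{mw(\delta+\ell)}}{\delta'} .
\label{eq:fine}
\end{equation}

Both $Y$ and $\Delta$ lie within $1/2$ of the identity. On this ball the power series shows that the logarithm is 2-Lipschitz and has norm at most $\ln2$. The matrix $X=\log\Delta$ is a symplectic generator, and so is
\[
\tilde X=\tfrac12\left[\log Y+\Omega(\log Y)^T\Omega\right].
\]
This projection fixes $X$ and does not increase the norm, so $\|\tilde X-X\|\le\delta'/4$. With $T=e^{\tilde X}$ we obtain
\[
\|T^{-1}\Delta-1\|=\left\|\int_0^1e^{-s\tilde X}(X-\tilde X)e^{sX}\,ds\right\|\le4\|X-\tilde X\|\le\delta' .
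\]
The round has $4m$ pulses, each of cost at most $A^2/2+m/(2\delta)$. Its total cost is $O\big(m^2w(\delta+\ell)/\delta'^2\big)$.

Now set
\[
\delta_k=\min\left\{\tfrac14,\ \tfrac\varepsilon2\,2^{\,2^k+k-1}\right\},
\]
and let $k_*$ be the first index with $\delta_{k_*}=1/4$. Then $k_*\le1+\log_2\log_2(1/\varepsilon)$. For $k=k_*-1,\dots,0$ we run a round from $\delta_{k+1}$ to $\delta_k$ with weight $k+1$, ending at $\delta_0=\varepsilon/2$. For these $k$,
\[
\frac{\delta_{k+1}}{\delta_k^2}\le\frac{2^{3-k}}{\varepsilon},\qquad \frac1{\delta_k^2}\le\frac{4^{1-k}}{\varepsilon^2}.
\]
The costs therefore sum to $O\big(m^2(1/\varepsilon+\ell/\varepsilon^2)\big)$. Adding the coarse stage gives (\ref{eq:upper}). The seeds do not depend on the outcomes, so the cost bound also holds in runs that fail. Up to here we have used only that $S$ is symplectic with $\|S\|\le e^g$.

\textit{Extraction of the JSA.} Every symmetric symplectic generator is the quadrature form of $\hat c\mapsto-iZ\hat c^\dagger$ for a unique complex symmetric $Z$. This correspondence is real-linear and preserves the operator norm. Because $\hat U_0$ acts as an orthogonal matrix, $K=\frac12\log SS^T$ corresponds to $Z(F)$. Let $\tilde K=\frac12\log\tilde S\tilde S^T$ correspond to $\tilde Z$, and define $\tilde F$ as the upper right block of $\tilde Z$. From $S=\tilde S\Delta$ and $\|\Delta-1\|\le\varepsilon/2$ we get
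\[
e^{-2\varepsilon}\tilde S\tilde S^T\le SS^T\le e^{2\varepsilon}\tilde S\tilde S^T .
\]
The logarithm is operator monotone\cite{Bhatia}, so $\|\tilde F-F\|\le\|\tilde K-K\|\le\varepsilon$. \hfill$\square$

\medskip\noindent\textbf{Imperfect components.}
If the squeezing is limited to $\lambda\ge\lambda_0$, we take $\lambda=\max(\delta,\lambda_0)$. Then (\ref{eq:fine}) and (\ref{eq:upper}) hold with $\ell+\lambda_0$ in place of $\ell$. The case $\lambda_0=1$ shows that the scaling (\ref{eq:SQL}) is attained.

A known detection efficiency $\eta$ adds at most $(1-\eta)\|\tilde S^{-1}\|^2/(2\eta)\le e^{2g}(1-\eta)/\eta$ to the covariance of the rescaled fine-stage outcomes. This amount must likewise be added to $\ell$. The coarse stage can then be replaced by its last round alone, with $\tilde S=1$ and $A/\sqrt m$ large enough in terms of $g$ and $\eta$. Its cost does not depend on $\varepsilon$.

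\medskip\noindent\textbf{Proof of Theorem 2.}
Assume that $\mathcal E$ is finite, and put $r=2000\,\varepsilon\le\min(g,1/2)$. We identify the complex $M\times M$ matrices with $\mathbb R^D$, $D=2M^2$, using the inner product $\mathrm{Re\,tr}(F^\dagger P)$. The operator and trace norms are dual under this product.

We purify the protocol and defer its measurements. It then consists of $N$ passes, separated by isometries that do not depend on $F$, and a final projective measurement of $\tilde F$. We add a fictitious register $L^2(\mathbb R^D)$ with position $F$ and momentum $\hat P=-i\nabla_F$, and let its position control the crystal. Its initial wavefunction will be supported on $\|F\|\le r$. For any observable diagonal in $F$, this is equivalent to drawing $F$ at random. The success probability is thus still at least $2/3$, and the mean cost is at most $\mathcal E$. We follow the quantity
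\[
\mathcal P=\big\langle\|\hat P\|_1\big\rangle,
\]
which can change only during the passes.

\textit{Initial value.} Let $\varphi^2$ be the centred Gaussian density with standard deviation $\sigma=r/(16\sqrt M)$ in each real coordinate. Applying (\ref{eq:gauss}) to the real and imaginary parts gives $\mathbb E\|F\|\le4\sigma\sqrt M=r/4$. Hence $\|F\|\le r/2$ with probability at least $1/2$. Let $\chi$ equal 1 for $\|F\|\le r/2$, vanish for $\|F\|\ge r$, and be linear in $\|F\|$ in between. We take the initial wavefunction proportional to $\chi\varphi$. This function has $L^2$ norm at least $1/\sqrt2$, and its gradient has $L^2$ norm at most $2/r+\sqrt D/(2\sigma)$. Since $\|P\|_1\le\sqrt M\|P\|_2$,
\begin{equation}
\mathcal P_{\rm in}\le\sqrt{2M}\left(\frac2r+\frac{\sqrt D}{2\sigma}\right)\le\frac{19M^2}{r}<\frac{M^2}{100\,\varepsilon}.
\label{eq:initial}
\end{equation}

\textit{Final value.} We may assume that $s=3\mathcal P_{\rm out}$ is finite. Define the sets
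\[
\mathcal A=\{F:\|F\|_2\le\sqrt M\varepsilon\},\qquad \mathcal B=\{P:\|P\|_1\le s\}.
\]
Let $\hat Q_1$ and $\hat Q_2$ project onto $F-\tilde F\in\mathcal A$ and $\hat P\in\mathcal B$. Both have expectation at least $2/3$, the second by Markov's inequality. Any two projectors obey $\hat Q_1+\hat Q_2\le1+\|\hat Q_1\hat Q_2\|$, so $\|\hat Q_1\hat Q_2\|\ge1/3$. A translation of the register controlled by $\tilde F$ commutes with $\hat P$ and turns $\hat Q_1$ into the projector onto $F\in\mathcal A$. Following Donoho and Stark\cite{Donoho}, we bound the operator norm by the Hilbert--Schmidt norm on $L^2(\mathbb R^D)$:
\[
\|\hat Q_1\hat Q_2\|^2\le\frac{\mathrm{vol}(\mathcal A)\,\mathrm{vol}(\mathcal B)}{(2\pi)^D}.
\]

The Euclidean unit ball has volume $v_D\le(2\pi e/D)^{D/2}$. Urysohn's inequality\cite{Pisier} states that, for a convex body $\mathcal B$, the ratio $(\mathrm{vol}(\mathcal B)/v_D)^{1/D}$ is at most the average of its support function over the unit sphere. Here the support function is $s\|\cdot\|$. For a standard normal $G\in\mathbb R^D$, its average is
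\[
s\,\frac{\mathbb E\|G\|}{\mathbb E\|G\|_2}\le s\,\frac{4\sqrt M}{\sqrt{D-1}}\le\frac{4s}{\sqrt M}.
\]
Together these bounds give $1/3\le(2e\varepsilon s/M^2)^{M^2}$. Hence $2e\varepsilon s/M^2\ge1/3$, and $\mathcal P_{\rm out}\ge M^2/(18e\varepsilon)>M^2/(50\varepsilon)$. With (\ref{eq:initial}),
\begin{equation}
\mathcal P_{\rm out}-\mathcal P_{\rm in}\ge\frac{M^2}{100\,\varepsilon}.
\label{eq:need}
\end{equation}

\textit{Change during a pass.} Let $\hat G(F)$ be a quadratic Hamiltonian that is real-linear in $F$. Consider the joint state $\Psi_t(F)=e^{-it\hat G(F)}\Psi_0(F)$ for $0\le t\le1$, with finite energy in the modes on which $\hat G$ acts. Since $e^{iX\cdot\hat P}$ translates $F$ by $X$, linearity gives
\begin{equation}
\frac d{dt}\big\langle e^{iX\cdot\hat P}\big\rangle
=\frac d{dt}\int\langle\Psi_t(F)|\Psi_t(F+X)\rangle\,dF
=-i\big\langle\hat G(X)e^{iX\cdot\hat P}\big\rangle .
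\label{eq:char}
\end{equation}
This holds for optical states in Schwartz space. In integrated form it extends by continuity to finite-energy states, because Gaussian unitaries and quadratic forms are bounded in the energy norm. For the same reason the right-hand side is $O(\|X\|)$.

Let $\Phi$ be the convolution of $\min(\|P\|_1,b)$ with a smooth, compactly supported probability density. By duality, $\|\nabla\Phi\|\le1$ in operator norm. Up to a constant, $\Phi$ is the Fourier transform of a Schwartz function. Integrating (\ref{eq:char}) against that function yields
\begin{equation}
\frac d{dt}\big\langle\Phi(\hat P)\big\rangle=-\big\langle\hat G(\hat W)\big\rangle,\qquad \hat W=\nabla\Phi(\hat P).
\label{eq:force}
\end{equation}
The matrix $\hat W$ is a contraction for each value of $P$, and its entries commute with all optical operators. Any bound on (\ref{eq:force}) that uses only these two facts also bounds the increase of $\mathcal P$. To see this, remove the smoothing by uniform convergence and let $b\to\infty$ by monotone convergence.

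For a list $\hat u$ of $m$ optical operators, put $[\hat u]^2=\sum_j\|\hat u_j\Psi_t\|^2$. The Cauchy--Schwarz inequality in the momentum representation gives
\begin{equation}
\big|\big\langle\hat u^\dagger\cdot Z(\hat W)\hat v^\dagger\big\rangle\big|\le[\hat u]\,[\hat v^\dagger].
\label{eq:CS}
\end{equation}
For $\hat G=\hat H$ we obtain
\[
|\langle\hat H(\hat W)\rangle|\le[\hat c][\hat c^\dagger]=\sqrt{\langle\hat n\rangle\langle\hat n+2M\rangle}\le\langle\hat n+M\rangle .
\]
During the pass, the mean of $\hat n+M=\hat R\cdot\hat R/2$ grows by at most a factor $e^{2r}\le e$. Summing over the passes gives $\mathcal P_{\rm out}-\mathcal P_{\rm in}\le e\,\mathcal E$, and (\ref{eq:need}) proves (\ref{eq:HL}). Loss is an $F$-independent operation, so this bound holds for every $\ell$.

\textit{Loss.} If $r>\ell/2$, then $\ell/\varepsilon<4000$ and (\ref{eq:loss}) follows from (\ref{eq:HL}). Assume therefore that $r\le\ell/2$. Before each pass the seed modes $\hat c_0$ mix with fresh vacuum modes $\hat e$. The transmitted and lost modes are
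\[
\hat c=\sqrt{1-\ell}\,\hat c_0+\sqrt\ell\,\hat e,\qquad \hat d=\sqrt\ell\,\hat c_0-\sqrt{1-\ell}\,\hat e .
\]
Both have finite energy. As in purification bounds for noisy metrology\cite{Escher}, we may apply any $F$-dependent unitary to the lost modes without changing the outcome statistics or the cost. We let them undergo the opposite PDC, scaled by $\kappa=(1-\ell)/\ell$. Define $\hat u=\hat c-\sqrt\kappa\,\hat d=\hat e/\sqrt\ell$. The total Hamiltonian is then
\[
\hat G=\hat H_c-\kappa\hat H_d=\hat u^\dagger\cdot Z\hat c^\dagger-\tfrac12\,\hat u^\dagger\cdot Z\hat u^\dagger+\mathrm{h.c.}
\]
The equations $d\hat c/dt=-iZ\hat c^\dagger$ and $d\hat d/dt=i\kappa Z\hat d^\dagger$ give
\begin{equation}
\frac{d\hat u}{dt}=-\frac i\ell\,Z\left(\hat c^\dagger-(1-\ell)\hat u^\dagger\right).
\label{eq:u}
\end{equation}
Put $y=\max_t[\hat u]$ and $B=\max_t[\hat c^\dagger]+\sqrt{2M/\ell}$. At the start of the pass $[\hat u]=0$, and at all times $[\hat u^\dagger]^2=[\hat u]^2+2M/\ell$. Integrating (\ref{eq:u}) therefore gives $y\le(r/\ell)(B+y)$, so that $y\le2rB/\ell\le B$. Moreover $B^2\le4e\langle\hat n+M\rangle+4M/\ell$, where the mean is taken at the entrance of the crystal. By (\ref{eq:CS}),
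\[
|\langle\hat G(\hat W)\rangle|\le2[\hat u][\hat c^\dagger]+[\hat u][\hat u^\dagger]\le3yB\le\frac{66\,r}{\ell}\left(\langle\hat n+M\rangle+\frac M\ell\right).
\]
Summing over the passes and using (\ref{eq:need}), we find
\[
\frac{66\,r}{\ell}\left(\mathcal E+\frac{NM}{\ell}\right)\ge\frac{M^2}{100\,\varepsilon}.
\]
Since $r=2000\,\varepsilon$, this is (\ref{eq:loss}).

\textit{Coherent seeds.} A seed $|\alpha\rangle$ is delivered exactly by sending $|\sqrt2\alpha\rangle$ through a loss $\ell=1/2$. Every coherently seeded protocol thus obeys (\ref{eq:loss}) with $\ell=1/2$. The left-hand side is then at most $3\mathcal E$, which proves (\ref{eq:SQL}) after decreasing $c$. \hfill$\square$

\medskip\noindent\textbf{Proof of equation (\ref{eq:query}).}
A limit $n\ge M$ on the mean photon number implies $\mathcal E\le2nN$, so (\ref{eq:HL}) gives $N\ge M^2/(600n\varepsilon)$. The same bound holds for finding a symplectic $\tilde S$ with $\|\tilde S^{-1}S-1\|\le\varepsilon/2$, because such an estimate yields $\tilde F$.

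For the upper bound, take the protocol of Theorem 1, with $N_0$ pulses and cost $\mathcal E_0$. Replace each seed of mean photon number $n_0>n$ by a series of trials. Each trial sends the seed with probability $n/n_0$ and vacuum otherwise, and the series ends once the seed has been sent. Every trial respects the limit, which concerns the mean and not the peak photon number. The expected number of pulses is at most $N_0+\mathcal E_0/n$. Stopping at five times this number leaves a success probability of at least $0.7$. For sufficiently small $\varepsilon$ the total is $O(M^2/(n\varepsilon))$. \hfill$\square$

\end{methods}

\end{document}
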